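\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathscr{H}}\newcommand{\sK}{\mathscr{K}}
\newcommand{\sD}{\mathscr{D}}\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}\newcommand{\sY}{\mathscr{Y}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Fz}{\mathscr{F}_0}\newcommand{\Ffin}{\mathscr{F}_{\rm fin}}
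\newcommand{\dG}{\mathrm{d}\Gamma_{\rm b}}\newcommand{\PhiS}{\Phi_{\rm S}}
\newcommand{\Hp}{H_{\rm p}}\newcommand{\Sp}{S_{\rm p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{\sc Necessary and Sufficient Conditions for the Diagonalization of Pair Interaction Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the bosonic quadratic Hamiltonians that are bounded from below, and those that are diagonalized by a unitary Bogoliubov transformation. A normally ordered Hamiltonian is bounded from below if and only if its classical symbol is non-negative and its second-order perturbation energy is finite. The true ground state energy lies between that energy and twice that energy, and both bounds are sharp. The Hamiltonian is diagonalizable if and only if it has a ground state, and if and only if one integral of its classical resolvent converges. No gap, strict positivity, commutativity or reality condition is assumed. For pair interaction models the criterion is explicit, and it includes examples at critical coupling and with infrared singular coupling functions.
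\end{abstract}

\tableofcontents

\section{Introduction}
A Hamiltonian that is quadratic in bosonic creation and annihilation operators is expected to become free after a Bogoliubov transformation. With infinitely many degrees of freedom, the energy may instead be unbounded from below, or the transformation may have no unitary implementation. We determine exactly when these failures occur. A Hamiltonian will be called \emph{diagonalizable} if a unitary operator implementing a Bogoliubov transformation turns it into the second quantization of a non-negative operator plus a constant.

Matsuzawa, Sasaki and Usami \cite{MSU} studied the pair interaction model
\begin{equation}\label{pair}
\Hp=\dG(T)+\frac12\sum_n\lambda_n\PhiS(g_n)^2 .
\end{equation}
They assumed that $T\ge0$ is injective, that $T$ and the $g_n$ are real with respect to a conjugation, and that
\begin{equation}\label{MSUcond}
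\begin{gathered}
\sum_n|\lambda_n|\big(\|T^{1/2}g_n\|^2+\|T^{-1/2}g_n\|^2\big)<\infty,\\
1+\sum_n\lambda_n|T^{-1/2}g_n\rangle\langle T^{-1/2}g_n|\ge\varepsilon>0 .
\end{gathered}
\end{equation}
Their conclusion is
\begin{equation}\label{MSUthm}
U\Hp U^*=\dG(\Sp)+\tfrac12\tr(\Sp-T),\qquad
\Sp^2=T^2+\sum_n\lambda_n|T^{1/2}g_n\rangle\langle T^{1/2}g_n| .
\end{equation}
The same hypotheses are used in the recent work \cite{IIMS}. Gamet \cite{Ga} treated one ultraviolet singular coupling function with $T\geq1$, and Matsuzawa \cite{Ma} classified quadratic interaction models up to unitary equivalence.

In this paper we consider all Hamiltonians of the form
\begin{equation}\label{general}
H=\sum_{i,j}h_{ij}a_i^*a_j+\frac12\sum_{i,j}\big(k_{ij}a_ia_j+\overline{k_{ij}}a_i^*a_j^*\big).
\end{equation}
For this class the best result known to us is due to Nam, Napi\'orkowski and Solovej \cite{NNS}; see \cite{BB,BD} for earlier work and \cite{De} for complements. With $G=h^{-1/2}kh^{-1/2}$, they proved that $H$ is diagonalizable if
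\begin{equation}\label{NNScond}
\|G\|<1,\qquad\|G\|_2<\infty,\qquad\|kh^{-1/2}\|_2<\infty ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. They showed that these conditions are necessary when $h$ and $k$ commute, and suggested that they are optimal. We shall see that none of the three is necessary in general.

Our main results are Theorems \ref{stab}, \ref{closure} and \ref{main}. Here $h$ is any Hermitian form and $k$ is any symmetric bilinear form on a dense subspace. Let $E$ be the infimum of the quadratic form of $H$.
\begin{itemize}
\item[(1)] $E>-\infty$ if and only if $|k(f,f)|\le h(f,f)$ for all $f$ and
\[
\cE=\|(h\otimes1+1\otimes h)^{-1/2}k\|^2<\infty .
\]
In this case $\cE/2\le-E\le\cE$, and both constants are optimal. The form of $H$ is then closable if and only if $h$ is closable.
\item[(2)] The resulting self-adjoint operator is diagonalizable if and only if it has a ground state, and if and only if
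\[
\cI=\int_0^\infty\|F(\omega)\|_2^2\,\omega\,d\omega<\infty .
\]
Here $F(\omega)$ is the even part in $\omega$ of the off-diagonal block of the inverse of
$\left(\begin{smallmatrix}h+i\omega&\bar k\\ k&\bar h-i\omega\end{smallmatrix}\right)$.
\end{itemize}
For the model \eqref{pair} we replace \eqref{MSUcond} by $\sum|\lambda_n|\|g_n\|^2<\infty$ and give the exact range of validity of \eqref{MSUthm} (Theorem \ref{pairthm}). For example, if $\dG(T)+\frac\lambda2\PhiS(g)^2$ is bounded from below and $\lambda\ne0$, then it is diagonalizable if and only if
\begin{equation}\label{rankone}
\int_0^1\bigg(\frac{\ip g{(T^2+\omega^2)^{-1}g}}{1+\lambda\ip g{T(T^2+\omega^2)^{-1}g}}\bigg)^2\omega\,d\omega<\infty .
\end{equation}
In view of (1), one might expect that (2) can also be decided by perturbation theory. For $\|G\|<1$ we prove that this is true if $G$ is in the Schatten class $\cS_6$, and false in every larger Schatten class (Proposition \ref{six}).

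Several ingredients are borrowed. The operator $\cB$ below and the transformation $\cA^{1/2}|\cB|^{-1/2}$ come from \cite{NNS}. The last step in the proof of Theorem \ref{main} is the usual argument for the necessity of Shale's condition. For real matrices, the variational formula \eqref{var} is equivalent to the Fuchs--Caves formula \cite{FC} for the fidelity of $h+k$ and $h-k$.

Section \ref{sec:gen} sets up the one-particle objects. In Section \ref{sec:con} we decide when a proper diagonalizing transformation exists. Section \ref{sec:def} defines the Hamiltonian and proves (1), and Section \ref{sec:diag} proves (2). Section \ref{sec:pair} treats pair interaction models and their ground state energy. Examples are given in Section \ref{sec:ex}, and two operator lemmas in the Appendix.

\section{General Framework for Diagonalization}\label{sec:gen}
Let $\sH$ be a separable complex Hilbert space, with inner product linear in the second variable. As in \cite{MSU}, $\Omega$ is the vacuum of the boson Fock space, $A(f)$ and $A^*(f)$ are the annihilation and creation operators, and $\PhiS(f)$ is the Segal field operator. We write $N=\dG(1)$. The finite-particle vectors form the space $\Fz$, and $\Ffin(\sD)$ is spanned by $\Omega$ and the vectors $A^*(f_1)\cdots A^*(f_n)\Omega$ with $f_j\in\sD$. A Schatten norm $\|\cdot\|_p$ is $+\infty$ outside $\cS_p$.

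Let $R$ be a closed densely defined operator from $\sH$ to a Hilbert space, and let $\{y_n\}$ be an orthonormal basis of that space whose span is a core for $R^*$. Then
\begin{equation}\label{dG}
\sum_{l,n}\|A(R^*y_n)\Psi^{(l)}\|^2=\sum_l l\,\|(R\otimes1)\Psi^{(l)}\|^2=\|\dG(R^*R)^{1/2}\Psi\|^2 ,
\end{equation}
with the value $+\infty$ outside the form domain.

Fix a conjugation $J$ and write $\bar f=Jf$, $\bar R=JRJ$. Its only role is to identify the second summand of $\sH^2=\sH\oplus\sH$ with the conjugate space. Let $p_\pm:\sH^2\to\sH$ be the coordinate maps, and set
\[
\sigma(f,g)=(f,-g),\qquad\cC(f,g)=(\bar g,\bar f).
\]
Let $a(f,g)$ be the closure of $A(f)+A^*(\bar g)$ on $\Fz$. On its domain,
\begin{equation}\label{comp}
(a(f,g)\Psi)^{(l)}=A(f)\Psi^{(l+1)}+A^*(\bar g)\Psi^{(l-1)} .
\end{equation}
A \emph{Bogoliubov transformation} is a bounded bijection
$\cV=\left(\begin{smallmatrix}X&\bar Y\\Y&\bar X\end{smallmatrix}\right)$ of $\sH^2$ with $\cV^*\sigma\cV=\sigma$. Then $\cV\sigma\cV^*=\sigma$ as well, so $X$ is invertible. It is \emph{proper} if $Y\in\cS_2$. By Shale's theorem \cite{Sh,Ru}, this holds if and only if there is a unitary $U$ with
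\begin{equation}\label{impl}
U\,a(Xf,Yf)\,U^*=A(f),\qquad f\in\sH .
\end{equation}

In this section and the next, $\cA$ satisfies the following conditions.
\begin{itemize}
\item[(A1)] $\cA$ is a non-negative self-adjoint operator in $\sH^2$, and $\cC\cA\cC=\cA$.
\item[(A2)] $\sigma$ leaves $\dom(\cA^{1/2})$ invariant.
\end{itemize}
For $\mu\ge0$ put $\Lambda_\mu=(\cA+\mu)^{1/2}$ and $\cB_\mu=\Lambda_\mu\sigma\Lambda_\mu$, with domain $\dom(\cA)$. We omit the index when $\mu=0$.

\begin{lem}\label{basic}
Each $\cB_\mu$ is self-adjoint, $\cC\cB_\mu\cC=-\cB_\mu$, and $\|\cB_\mu-\cB\|\to0$ as $\mu\to0$. For real $\omega\ne0$ the operator $\cA+i\omega\sigma$ has a bounded inverse $\cG(\omega)$, and
\begin{equation}\label{green}
\tfrac12\big(\cG(\omega)+\cG(-\omega)\big)=\sigma\Lambda(\cB^2+\omega^2)^{-1}\Lambda\sigma\quad\text{on }\dom(\Lambda).
\end{equation}
\end{lem}

\begin{proof}
For $\mu>0$, $\cB_\mu$ is the inverse of the bounded self-adjoint operator $\Lambda_\mu^{-1}\sigma\Lambda_\mu^{-1}$. By (A2) and the closed graph theorem, $c=\|\Lambda_1\sigma\Lambda_1^{-1}\|$ is finite. For $0<\mu\le1$, the bounded extension $d$ of $\Lambda_\mu-\Lambda$ satisfies $\|\Lambda_1d\|\le\sqrt\mu$. Hence
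$\cB_\mu-\cB\subset\Lambda_\mu\sigma d+(\Lambda\sigma d)^*$
has norm at most $2c\sqrt\mu$. So the symmetric operator $\cB$ is self-adjoint. The relation with $\cC$ follows from $\cC\sigma\cC=-\sigma$.

The Heinz inequality gives $\dom(|\cB|^{1/2})=\dom(\Lambda)$. Therefore
\[
R=(i\omega)^{-1}\big(\sigma-\sigma\Lambda(\cB+i\omega)^{-1}\Lambda\sigma\big)
\]
extends to a bounded operator. Let $\sigma u\in\dom(\cA)$ and $x=(\cB+i\omega)^{-1}\Lambda\sigma u$. Then $\Lambda\sigma\Lambda x=\Lambda\sigma u-i\omega x$ lies in $\dom(\Lambda)$, and $\cA\sigma\Lambda x=\cA\sigma u-i\omega\Lambda x$. It follows that $(\cA+i\omega\sigma)Ru=u$. Since $\cA+i\omega\sigma$ is closed, it is onto. The same holds for its adjoint, so $\cG(\omega)=R$. This implies \eqref{green}.
\end{proof}

We define
\begin{equation}\label{defI}
F(\omega)=\tfrac12\,p_+\big(\cG(\omega)+\cG(-\omega)\big)p_-^*,\qquad
\cI=\int_0^\infty\|F(\omega)\|_2^2\,\omega\,d\omega\in[0,\infty].
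\end{equation}
Let $\theta=\frac12(1+\sgn)$ with $\sgn0=0$, and let $\Theta=\theta(\cB)$. Then $\Theta+\cC\Theta\cC=1$. Let $\sK$ be the spectral subspace of $\cB$ for $[0,\infty)$, and set
\[
S=\cB|_\sK,\qquad(X_0y,Y_0y)=\Lambda\Theta^{1/2}y\quad(y\in\dom(S)).
\]
The operators $X_0,Y_0$ are $S$-bounded. Pairing $\cB\Theta^{1/2}y$ with $\Theta^{1/2}y'$ and with $\cC\Theta^{1/2}y'$, we obtain
\begin{equation}\label{ccr}
\ip{X_0y}{X_0y'}-\ip{Y_0y}{Y_0y'}=\ip y{Sy'},\qquad
\ip{X_0y}{JY_0y'}=\ip{X_0y'}{JY_0y}.
\end{equation}

\section{Construction of Proper Bogoliubov Transformations}\label{sec:con}
\begin{thm}\label{classical}
Assume (A1) and (A2). The following are equivalent.
\begin{itemize}
\item[(i)] $\cA=\cV(\xi\oplus\bar\xi)\cV^*$ for a proper Bogoliubov transformation $\cV$ and a self-adjoint operator $\xi\ge0$ in $\sH$.
\item[(ii)] $\cI<\infty$.
\item[(iii)] $Y_0=Y_1S^{1/2}$ on $\dom(S)$ for a Hilbert--Schmidt operator $Y_1$.
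\end{itemize}
In this case $\ker\cB=\ker\cA$, and the compression of $\sigma$ to $\ker\cA$ is invertible. There is an isometry $w:\sH\to\sK$, whose range reduces $S$ and contains $\ran S$, such that one can take $\xi=w^*Sw$ and
\begin{equation}\label{XY}
(X_0y,Y_0y)=\cV(w^*S^{1/2}y,0),\qquad y\in\dom(S).
\end{equation}
If $\cA$ is injective, $w$ may be any unitary operator onto $\sK$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). We have $\cA+i\omega\sigma=\cV(\xi\oplus\bar\xi+i\omega\sigma)\cV^*$ and $\cV^{-1}=\sigma\cV^*\sigma$. With $\phi(t)=t/(t^2+\omega^2)$, this gives
\[
F(\omega)=-X\phi(\xi)Y^*-\bar Y\phi(\bar\xi)\bar X^* .
\]
Since $\int_0^\infty\phi(t)^2\omega\,d\omega\le\frac12$, we get $\cI\le2\|X\|^2\|Y\|_2^2$.

(ii)$\Rightarrow$(iii). Put $r=(S^2+\omega^2)^{-1}$, $\alpha=X_0r^{1/2}$ and $\beta=Y_0r^{1/2}$. These operators are bounded. Inserting $1=\Theta+\cC\Theta\cC$ in \eqref{green}, we find
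\[
-F(\omega)J=\alpha\beta^*J+J\beta\alpha^* .
\]
For the real inner product $\re\ip\cdot\cdot$, the second term is the adjoint of the first, and $\beta^*J\alpha$ is self-adjoint by \eqref{ccr}. Passing to the real inner product doubles all squared Hilbert--Schmidt norms. So Lemma \ref{real} and the identity $\alpha^*\alpha=Sr+\beta^*\beta$ give
\[
\tfrac12\|F(\omega)\|_2^2\ge\|\alpha\beta^*\|_2^2=\|\beta(Sr)^{1/2}\|_2^2+\|\beta\beta^*\|_2^2 .
\]
The last term is at least $\omega^{-4}\|Y_0|_{\ker S}\|^4$. Hence $\cI<\infty$ forces $Y_0=0$ on $\ker S$. Let $\nu$ be the measure given by $\nu(\Delta)=\|Y_0\,1_\Delta(S)\|_2^2$ for bounded Borel sets $\Delta$. By Tonelli's theorem,
\[
\cI\ge2\int_0^\infty\!\!\int\frac{t\,d\nu(t)}{(t^2+\omega^2)^2}\,\omega\,d\omega=\int_{(0,\infty)}\frac{d\nu(t)}t .
\]
Thus $Y_0S^{-1/2}1_{[1/n,n]}(S)$ converges in $\cS_2$, and its limit is the required $Y_1$.

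(iii)$\Rightarrow$(i). By \eqref{ccr}, $X_0=X_1S^{1/2}$ with $X_1$ bounded. In particular $\Lambda$ vanishes on $\sN:=\ker\cB$, so $\sN=\ker\cA$. Let $\Pi$ be the projection onto $\sN$.

Extend $y\mapsto(X_1y,Y_1y)$ from $\sK\ominus\sN$ to a bounded operator $\cV_1$ on $\sN^\perp$ that commutes with $\cC$. Then $\Lambda=\cV_1|\cB|^{1/2}$ on $\dom(\cB)\cap\sN^\perp$, whence $\cV_1^*\sigma\cV_1=\sgn\cB$ on $\sN^\perp$. So $\cV_1$ is bounded below, and its range is $\overline{\ran\Lambda}=\sN^\perp$. Moreover $\sigma\cV_1-\cV_1\sgn\cB\in\cS_2$, because it equals $(0,-2Y_1)$ on $\sK\ominus\sN$.

We next treat $\sN$. Since $\Pi\sigma\cV_1=\Pi(\sigma\cV_1-\cV_1\sgn\cB)$, we have $\Pi\sigma(1-\Pi)\in\cS_2$. Let $C=\Pi\sigma|_\sN$. Then $1-C^2=\Pi\sigma(1-\Pi)\sigma|_\sN$ is of trace class. If $Cx=0$, then $\sigma x=\cV_1y$ for some $y\in\sN^\perp$. Thus $(\sgn\cB)y=\cV_1^*x=0$, so $x=0$. Consequently $C$ is invertible and $C-\sgn C\in\cS_2$.

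Define $\cV_0=i\sigma|C|^{-1/2}:\sN\to\sH^2$. It commutes with $\cC$, and
\[
\cV_0^*\sigma\cV_0=\sgn C,\qquad\cV_1^*\sigma\cV_0=0,\qquad\Pi\cV_0\sN=\sN .
\]
Furthermore
\[
\sigma\cV_0-\cV_0\sgn C=i\sigma\big((1-\Pi)\sigma+C-\sgn C\big)|C|^{-1/2}\in\cS_2 .
\]
Set $\widetilde\cV=\cV_1(1-\Pi)+\cV_0\Pi$ and $\Sigma=\sgn\cB+(\sgn C)\Pi$. Then $\widetilde\cV$ is a bounded bijection commuting with $\cC$, with $\widetilde\cV^*\sigma\widetilde\cV=\Sigma$ and $\sigma\widetilde\cV-\widetilde\cV\Sigma\in\cS_2$. The closed operators $\Lambda$ and $\widetilde\cV|\cB|^{1/2}$ agree on the common core $\dom(\cB)$. Hence $\cA=\widetilde\cV|\cB|\widetilde\cV^*$.

Finally, $\Sigma$ is a self-adjoint unitary that anticommutes with $\cC$. So there is a unitary $w$ from $\sH$ onto $\ker(\Sigma-1)\subset\sK$. The operators $\cV(f,\bar g)=\widetilde\cV(wf+\cC wg)$ and $\xi=w^*Sw$ have all the stated properties.
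\end{proof}

\section{Definition and Self-adjointness of Quadratic Hamiltonians}\label{sec:def}
Let $\sD\subset\sH$ be a dense subspace, $h$ a Hermitian form on $\sD$, and $k$ a symmetric bilinear form on $\sD$. Write $h[f]=h(f,f)$, $k[f]=k(f,f)$ and $q(f)=h[f]+\re k[f]$.

Each $\Psi\in\Ffin(\sD)$ lies in $\Ffin(\sM)$ for a finite-dimensional $\sM\subset\sD$. With an orthonormal basis $\{e_j\}$ of $\sM$ and $a_j=A(e_j)$, put
\[
\fH[\Psi]=\sum_{i,j}h(e_i,e_j)\ip{a_i\Psi}{a_j\Psi}+\re\sum_{i,j}k(e_i,e_j)\ip\Psi{a_ia_j\Psi}.
\]
This does not depend on $\sM$ or on the basis, and it is the form of \eqref{general}. Let $E$ be the infimum of $\fH$ over unit vectors. We introduce three conditions.
\begin{itemize}
\item[(C1)] $|k[f]|\le h[f]$ for all $f\in\sD$. Equivalently, $q\ge0$.
\item[(C2)] $\cE:=\sup_\psi|k(\psi)|^2/(h\otimes1+1\otimes h)[\psi]<\infty$, where $\psi$ runs over the symmetric algebraic tensors in $\sD\otimes\sD$ and $0/0=0$.
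\item[(C3)] $h$ is closable.
\end{itemize}
If $h$ is multiplication by $\epsilon(x)$ on a form core and $k$ has a kernel, then
\[
\cE=\iint\frac{|k(x,x')|^2}{\epsilon(x)+\epsilon(x')}\,dx\,dx' .
\]
So $-\cE/2$ is the energy given by second-order perturbation theory.

By Takagi's factorization \cite[Section 4.4]{HJ}, every $\psi$ in (C2) can be written as $\sum c_je_j\otimes e_j$ with orthonormal $e_j\in\sD$. Optimizing over the $c_j$ gives, under (C1),
\begin{equation}\label{Esup}
\cE=\sup_{\{e_j\}}\sum_j\frac{|k[e_j]|^2}{2h[e_j]} ,
\end{equation}
where the supremum is over finite orthonormal families in $\sD$. We also set
$\eta(e)=\frac12\big(h[e]-(h[e]^2-|k[e]|^2)^{1/2}\big)$.

\begin{thm}\label{stab}
The form $\fH$ is bounded from below if and only if (C1) and (C2) hold. Under (C1),
\begin{equation}\label{var}
-E=\sup_{\{e_j\}}\sum_j\eta(e_j),\qquad\tfrac12\cE\le-E\le\cE ,
\end{equation}
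and the constants $\frac12$ and $1$ are optimal.
\end{thm}

We prepare two lemmas.

\begin{lem}\label{factor}
Let $P:\sD\to\sK$ and $Q:\sH\to\sK$ be linear maps into a separable Hilbert space. Suppose that $Q\in\cS_2$ and $\|Pf+Q\bar f\|^2=q(f)$ on $\sD$. Let $\{y_n\}\subset\dom(P^*)$ be an orthonormal basis of $\sK$, and let $b_n=a(P^*y_n,Q^*y_n)$. Then
\[
\fH[\Psi]+\|Q\|_2^2\|\Psi\|^2=\sum_n\|b_n\Psi\|^2,\qquad\Psi\in\Ffin(\sD).
\]
\end{lem}

\begin{proof}
Comparing $f$ with its unimodular multiples, we get
\begin{equation}\label{hk}
h[f]=\|Pf\|^2+\|Q\bar f\|^2,\qquad k[f]=2\ip{Q\bar f}{Pf}.
\end{equation}
On $\Ffin(\sM)$ we have $A(P^*y)=\sum_j\ip y{Pe_j}a_j$ and $A(JQ^*y)=\sum_j\ip{Q\bar e_j}ya_j$. By the canonical commutation relations,
\begin{align*}
\|b_n\Psi\|^2={}&\|A(P^*y_n)\Psi\|^2+\|A(JQ^*y_n)\Psi\|^2+\|Q^*y_n\|^2\|\Psi\|^2\\
&+2\re\ip\Psi{A(JQ^*y_n)A(P^*y_n)\Psi}.
\end{align*}
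Sum over $n$, and use Parseval's identity and the polarized form of \eqref{hk}.
\end{proof}

On $\sD\oplus J\sD$ we define the Hermitian form
\begin{equation}\label{aform}
\mathfrak a[(f,\bar g)]=h[f]+h[g]+2\re k(f,g)=\tfrac12\big(q(f+g)+q(if-ig)\big).
\end{equation}
Suppose that it is closable and that the associated operator $\cA$ satisfies (A1) and (A2). Then we set
\begin{equation}\label{PQ}
Pf=\Theta^{1/2}\Lambda(f,0),\qquad Qg=\Theta^{1/2}\Lambda(0,g).
\end{equation}
Clearly $P^*\supset X_0$ and $Q^*\supset Y_0$. The vector $x=\Lambda(f,\bar f)$ is fixed by $\cC$, so
\[
\|Pf+Q\bar f\|^2=\ip x{\Theta x}=\tfrac12\|x\|^2=q(f).
\]

We shall also use squeezed trial vectors. Let $\{e_j\}$ be a finite orthonormal family in $\sD$ and let $|z_j|<1$. In the normalized vector $\exp(\frac12\sum z_ja_j^{*2})\Omega$ the expectations of $a_i^*a_j$ and $a_ia_j$ are $\delta_{ij}|z_j|^2/(1-|z_j|^2)$ and $\delta_{ij}z_j/(1-|z_j|^2)$. Truncating the particle number, we obtain
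\[
E\le\sum_j\frac{h[e_j]|z_j|^2+\re(z_jk[e_j])}{1-|z_j|^2}.
\]
Minimizing over the $z_j$ shows that
\begin{equation}\label{trial}
E=-\infty\ \text{ if (C1) fails},\qquad E\le-\sum_j\eta(e_j)\ \text{ if (C1) holds}.
\end{equation}

\begin{lem}\label{finite}
Let $\dim\sH<\infty$ and let $q$ be positive definite. Then $-E=\|Q\|_2^2=\sum_j\eta(e_j)$ for some orthonormal basis $\{e_j\}$.
\end{lem}

\begin{proof}
Here $\cB$ is invertible and $\dim\sK=\dim\sH$. By \eqref{ccr}, $X_0=P^*$ is invertible, and $Z=JY_0X_0^{-1}$ is an antilinear contraction with $\ip f{Zg}=\ip g{Zf}$. Hence $Q\bar f=PZf$. Takagi's factorization gives an orthonormal basis with $Ze_j=z_je_j$ and $0\le z_j\le1$. Put $m_j=\|Pe_j\|^2$. By \eqref{hk},
\[
h[e_j]=(1+z_j^2)m_j,\qquad k[e_j]=2z_jm_j,\qquad\eta(e_j)=z_j^2m_j=\|Q\bar e_j\|^2 .
\]
Lemma \ref{factor} gives $E\ge-\|Q\|_2^2$, and \eqref{trial} gives the reverse inequality.
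\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By \eqref{trial} we may assume (C1), and then $-E\ge\sup\sum\eta(e_j)$. Let $\Psi\in\Ffin(\sM)$ be a unit vector, and apply Lemma \ref{finite} to $(h+\mu,k)$ on $\sM$, where $\mu>0$. Since $\eta$ decreases when $h$ increases,
\[
\fH[\Psi]+\mu\ip\Psi{N\Psi}\ge-\sup\sum_j\eta(e_j).
\]
Letting $\mu\to0$ proves the equality in \eqref{var}. The inequalities follow from \eqref{Esup} and
\[
\frac{|k[e]|^2}{4h[e]}\le\eta(e)\le\frac{|k[e]|^2}{2h[e]} .
\]
In dimension one, $-E/\cE$ tends to $\frac12$ as $k\to0$ and equals $1$ when $|k|=h$.
\end{proof}

We now turn to self-adjointness. From here on, $\{y_n\}$ is an orthonormal basis of $\sK$ whose span $\sY$ is a core for $S$. We write $b(y)=a(X_0y,Y_0y)$.

\begin{thm}\label{closure}
Assume (C1) and (C2). Then $\fH$ is closable if and only if (C3) holds. In this case $\mathfrak a$ is closable, its operator $\cA$ satisfies (A1) and (A2), $Q$ extends to a Hilbert--Schmidt operator, and
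\[
E=-\|Q\|_2^2 .
\]
The closure of $\fH-E$ is $\mathfrak b[\Psi]=\sum_n\|b(y_n)\Psi\|^2$, defined on all $\Psi\in\bigcap_n\dom(b(y_n))$ for which the sum is finite.
\end{thm}

\begin{proof}
The restriction of $\fH$ to one-particle vectors is $h$, so (C3) is necessary. Assume it, and let $\mathscr Q$ be the domain of the closure of $h$. By \eqref{Esup},
\[
|k[f]|\le(2\cE h[f])^{1/2}\|f\|\le\tfrac12h[f]+\cE\|f\|^2 .
\]
By \eqref{aform}, the form norms of $\mathfrak a$ and $h\oplus\bar h$ are therefore equivalent. So $\mathfrak a$ is closable, $\dom(\Lambda)=\mathscr Q\oplus J\mathscr Q$, and (A1), (A2) hold.

\textbf{Step 1.} For $\mu>0$ and orthonormal $e_1,\dots,e_m\in\sD$, we claim that
\begin{equation}\label{mu}
\sum_j\|\theta(\cB_\mu)\Lambda_\mu(0,\bar e_j)\|^2\le-E .
\end{equation}
Choose increasing finite-dimensional spaces $\sM_n\subset\sD$ that contain the $e_j$ and whose union is a form core for $h$. The projections $\Pi_n$ onto $\Lambda_\mu(\sM_n\oplus J\sM_n)$ tend strongly to $1$. Let $K=\cB_\mu^{-1}$, and let $\cA_n$ be the operator of $\mathfrak a+\mu$ on $\sM_n\oplus J\sM_n$.

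Since $\ip{\Lambda_\mu u}{K\Lambda_\mu u'}=\ip u{\sigma u'}$, the unitary map $\cA_n^{1/2}u\mapsto\Lambda_\mu u$ carries $(\cA_n^{1/2}\sigma\cA_n^{1/2})^{-1}$ to $\Pi_nK\Pi_n$. The infimum belonging to $(h+\mu,k)$ on $\sM_n$ is at least $E$. So Lemma \ref{finite} gives
\[
\sum_j\|\theta(\Pi_nK\Pi_n)\Lambda_\mu(0,\bar e_j)\|^2\le-E .
\]
Now $\Pi_nK\Pi_n\to K$ strongly and $K$ is injective. Hence $\theta(\Pi_nK\Pi_n)\to\theta(K)=\theta(\cB_\mu)$ strongly, and \eqref{mu} follows.

\textbf{Step 2.} We show that $E=-\|Q\|_2^2$. Let $\Theta'$ be a weak limit of the projections $\theta(\cB_\mu)$ along a sequence $\mu\to0$. By \eqref{mu}, the map $g\mapsto\Theta'^{1/2}\Lambda(0,g)$ is Hilbert--Schmidt, with squared norm at most $-E$.

Let $\Pi$ be the projection onto $\ker\cB$. By Lemma \ref{basic}, $\theta(\cB_\mu)\to\Theta$ strongly on $(\ker\cB)^\perp$. Thus
\[
\Theta'=\Theta(1-\Pi)+\Theta_0,\qquad0\le\Theta_0\le\Pi,\qquad\Theta_0+\cC\Theta_0\cC=\Pi .
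\]
For $x\in\ker\cB$ we have $\|p_+\Lambda x\|=\|p_-\Lambda x\|$. So the contribution of $\Theta_0$ to the squared norm is
\[
\|p_-\Lambda\Theta_0^{1/2}\|_2^2=\tfrac12\|\Lambda\Theta_0^{1/2}\|_2^2=\tfrac14\|\Lambda\Pi\|_2^2 ,
\]
where the last step uses $\cC\Lambda=\Lambda\cC$. This value is the same for $\Theta_0=\Pi/2$, which corresponds to $\Theta'=\Theta$. Hence $\|Q\|_2^2\le-E$. Lemma \ref{factor} gives the reverse inequality, and shows that $\fH-E=\mathfrak b$ on $\Ffin(\sD)$.

\textbf{Step 3.} The form $\mathfrak b$ is closed, being a sum of closed non-negative forms. It remains to show that $\Ffin(\sD)$ is a core. Put $\beta_n=A^*(JY_0y_n)$. Then
\begin{equation}\label{creat}
\sum_n\|\beta_n\Psi^{(l)}\|^2\le(l+1)\|Q\|_2^2\|\Psi^{(l)}\|^2 .
\end{equation}
Let $\chi_m(l)=\max\{0,\min\{1,2-l/m\}\}$ and $\Psi\in\dom(\mathfrak b)$. By \eqref{comp},
\[
(b(y_n)\chi_m(N)\Psi)^{(l)}=\chi_m(l+1)(b(y_n)\Psi)^{(l)}+\big(\chi_m(l-1)-\chi_m(l+1)\big)\beta_n\Psi^{(l-1)} .
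\]
By \eqref{creat}, the squared norms of the last terms have sum $O(1/m)$ over $n$ and $l$. Hence $\chi_m(N)\Psi\to\Psi$ in the form norm.

By \eqref{hk}, $P$ is closed on $\mathscr Q$, and $P^*P$ differs from $h$ by a bounded operator. On $\dom(S)$ we have $PX_0-QY_0=S$. So $PP^*=S+QQ^*$, and $\sY$ is a core for $P^*$. Consider vectors with at most $2m$ particles. By \eqref{dG} and \eqref{creat}, the forms $\mathfrak b$ and $\dG(h)$ have the same domain and equivalent norms on these vectors. Since $\sD$ is a form core for $h$, they can be approximated from $\Ffin(\sD)$.
\end{proof}

\section{Diagonalization of Quadratic Hamiltonians}\label{sec:diag}
Assume (C1)--(C3), and let $H$ be the self-adjoint operator associated with the closure of $\fH$.

\begin{thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[(a)] $H$ is diagonalizable.
\item[(b)] $H$ has a ground state.
\item[(c)] $\cI<\infty$.
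\end{itemize}
In this case, let $\cV$ and $\xi=w^*Sw$ be as in Theorem \ref{classical}, and let $U$ satisfy \eqref{impl}. Then
\[
UHU^*=\dG(\xi)-\|Q\|_2^2 .
\]
\end{thm}

\begin{proof}
(c)$\Rightarrow$(a). By \eqref{XY} and \eqref{impl}, $Ub(y_n)U^*=A(w^*S^{1/2}y_n)$. Apply \eqref{dG} with $R=S^{1/2}w$. It shows that $\mathfrak b$ is the form of $U^*\dG(\xi)U$, including the domain. Theorem \ref{closure} gives the assertion.

(a)$\Rightarrow$(b). The vector $U^*\Omega$ is a ground state.

(b)$\Rightarrow$(c). Let $\Psi$ be a normalized ground state. By Theorem \ref{closure}, there are unit vectors $\Psi_m\in\Ffin(\sD)$ with $\Psi_m\to\Psi$ and $b(y)\Psi_m\to0$ for all $y\in\sY$. Put $x=X_0y+JY_0y$. On $\Fz$ we have
\[
b(y)+b(y)^*=\sqrt2\,\PhiS(x),\qquad[b(y),b(y)^*]=\ip y{Sy}.
\]
Consequently
\begin{equation}\label{weyl}
\|(e^{i\PhiS(x)}-1)\Psi\|^2\le\limsup_m\|\PhiS(x)\Psi_m\|^2\le\tfrac12\ip y{Sy}.
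\end{equation}

On the other hand, $\ip\Psi{e^{i\PhiS(x)}\Psi}\to0$ as $\|x\|\to\infty$. Indeed, the coherent vectors $e^{i\PhiS(x_1)}\Omega$ span a dense subspace, and the matrix elements between them have modulus $e^{-\|x+x_2-x_1\|^2/4}$. So there is $\varrho>0$ such that the left side of \eqref{weyl} is at least $1$ whenever $\|x\|=\varrho$. By homogeneity,
\[
\|X_0y+JY_0y\|^2\le\tfrac12\varrho^2\ip y{Sy},\qquad y\in\sY .
\]
Adding the same inequality for $iy$ gives $\|X_0y\|^2+\|Y_0y\|^2\le\frac12\varrho^2\|S^{1/2}y\|^2$. Hence $X_0=X_1S^{1/2}$ and $Y_0=Y_1S^{1/2}$ on $\dom(S)$, with bounded $X_1,Y_1$ that vanish on $\ker S$.

Choose $l$ with $\Psi^{(l)}\ne0$. From $b(y)\Psi=0$, \eqref{comp} and continuity, we get
\[
A(X_1z)\Psi^{(l+2)}=-A^*(JY_1z)\Psi^{(l)},\qquad z\in\sK .
\]
The right side has norm at least $\|Y_1z\|\|\Psi^{(l)}\|$. Summing over an orthonormal basis, we obtain
$\|Y_1\|_2^2\|\Psi^{(l)}\|^2\le(l+2)\|X_1\|^2$.
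This is condition (iii) of Theorem \ref{classical}.
\end{proof}

\begin{cor}\label{gap}
Suppose that $h$ is closable and $q(f)\ge m\|f\|^2$ for some $m>0$. Then \eqref{general} is diagonalizable if and only if $\cE<\infty$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{stab}. Conversely, $\cA\ge m$ implies $S\ge m$. So $Y_1=Q^*S^{-1/2}$ is Hilbert--Schmidt by Theorem \ref{closure}.
\end{proof}

\begin{rem}
All three conditions in \eqref{NNScond} can fail at once for a diagonalizable Hamiltonian. Take the direct sum over $n\geq1$ of the two-mode systems
\[
s\,a_1^*a_1+a_2^*a_2+\sqrt s\,(a_1a_2+a_1^*a_2^*)=(1-s)B_2^*B_2-s,\qquad s=4^{-n},
\]
where $B_2=(a_2+\sqrt s\,a_1^*)/\sqrt{1-s}$ and $B_1=(a_1+\sqrt s\,a_2^*)/\sqrt{1-s}$. This transformation is proper and $\cE<\infty$. But $G$ is unitary and $kh^{-1/2}$ is not compact. Here $h$ is injective and $\cA$ is not.
\end{rem}

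\section{Pair Interaction Models and Their Ground State Energy}\label{sec:pair}
Let $T\ge0$ be self-adjoint, and let $g_n\in\sH$ satisfy $\sum|\lambda_n|\|g_n\|^2<\infty$. After rescaling the $g_n$ we may assume $\lambda_n=\pm1$. We understand \eqref{pair} as a form on $\Ffin(\dom(T))$. Put
\[
W_0=\sum_n\lambda_n|g_n\rangle\langle g_n|,\qquad
D_{mn}(\omega)=\lambda_n\delta_{mn}+\re\ip{g_m}{(T+i\omega)^{-1}g_n},
\]
and write $u\otimes_{\rm s}v=\frac12(u\otimes v+v\otimes u)$.

\begin{thm}\label{pairthm}
The form \eqref{pair} is bounded from below if and only if
\begin{equation}\label{pos}
\|T^{1/2}f\|^2+\sum_n\lambda_n(\re\ip{g_n}f)^2\ge0,\qquad f\in\dom(T).
\end{equation}
Assume \eqref{pos}. Then the form is closable, and the following hold for its operator $\Hp$.
\begin{itemize}
\item[(1)] The matrix $D(\omega)$ is invertible on $\ell^2$ for $\omega>0$. The operator $\Hp$ is diagonalizable if and only if it has a ground state, and if and only if
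\begin{equation}\label{paircrit}
\int_0^\infty\Big\|\sum_{m,n}(D(\omega)^{-1})_{mn}\,(T+i\omega)^{-1}g_m\otimes_{\rm s}(T-i\omega)^{-1}g_n\Big\|^2\omega\,d\omega<\infty .
\end{equation}
\item[(2)] Let $T$ be injective, $JTJ=T$ and $Jg_n=g_n$. There is a self-adjoint $\Sp\ge0$ with domain $\dom(T)$ such that
$\|\Sp x\|^2=\|Tx\|^2+\ip{T^{1/2}x}{W_0T^{1/2}x}$.
The difference $\Sp-T$ extends to a trace class operator, and
\[
\inf\operatorname{spec}\Hp=\tfrac12\tr(\Sp-T),
\]
whether or not there is a ground state.
\item[(3)] In the situation of (2), formula \eqref{MSUthm} holds for some unitary $U$ if and only if \eqref{paircrit} holds. One can then take $U$ as in \eqref{impl}, with
\[
X,\,Y=\tfrac12\big(T^{-1/2}\Sp^{1/2}\pm T^{1/2}\Sp^{-1/2}\big)\quad\text{on }\Sp^{1/2}\dom(T).
\]
\end{itemize}
\end{thm}

\begin{proof}
Normal ordering turns \eqref{pair} into $\fH+\frac14\tr W_0$, where
\[
h=T+\tfrac12W_0,\qquad k(f,f')=\tfrac12\sum_n\lambda_n\ip{g_n}f\ip{g_n}{f'} .
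\]
The left side of \eqref{pos} is $q(f)$. If $q\ge0$, then $\eta(e)\le\frac12|k[e]|$, so \eqref{var} and Bessel's inequality give $-E\le\frac14\sum\|g_n\|^2$. Thus Theorems \ref{stab}, \ref{closure} and \ref{main} apply.

(1) Let $\Gamma:\ell^2\to\sH^2$ map the $n$th unit vector to $(g_n,\bar g_n)/\sqrt2$, and let $\lambda=\operatorname{diag}(\lambda_n)$. Then $\cA=(T\oplus\bar T)+\Gamma\lambda\Gamma^*$. With $\cG_0=(T+i\omega)^{-1}\oplus(\bar T-i\omega)^{-1}$ we have $D(\omega)=\lambda+\Gamma^*\cG_0\Gamma$. Since $\cA+i\omega\sigma$ is invertible, so is $D(\omega)$, and
\[
\cG(\omega)=\cG_0-\cG_0\Gamma D(\omega)^{-1}\Gamma^*\cG_0 .
\]
Identify $|u\rangle\langle\bar v|$ with $u\otimes v$, and note that $D(-\omega)$ is the transpose of $D(\omega)$. It follows that $-2F(\omega)$ is the tensor in \eqref{paircrit}.

(2) The unitary $\mathcal R(f,g)=(f+g,f-g)/\sqrt2$ transforms $\cA$ into $(T+W_0)\oplus T$, and $\sigma$ into the exchange of the two components. Hence
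\[
\mathcal R\cB\mathcal R=\begin{pmatrix}0&L\\L^*&0\end{pmatrix},\qquad L=(T+W_0)^{1/2}T^{1/2},\qquad L^*=T^{1/2}(T+W_0)^{1/2},
\]
where $L$ and $L^*$ are closed on $\dom(T)$. Set $\Sp=|L|$, and let $L=O\Sp$ be the polar decomposition. Then $\mathcal R\Theta\mathcal R=\frac12\left(\begin{smallmatrix}1&O\\O^*&1\end{smallmatrix}\right)$. For $x\in\dom(T)$ we have $\mathcal R\Lambda(0,T^{1/2}x)=(Lx,-Tx)/\sqrt2$, so
\[
4\|QT^{1/2}x\|^2=\|(\Sp-T)x\|^2 .
\]
Expanding $\|\Sp x\|^2-\|Tx\|^2$, we obtain
\[
2\re\ip{Tx}{(\Sp-T)x}=\ip{T^{1/2}x}{KT^{1/2}x},\qquad K=W_0-4Q^*Q\in\cS_1 .
\]
By polarization and Lemma \ref{sylv}, $\Sp-T$ extends to a trace class operator with trace $\frac12\tr K$. On the other hand, $\inf\operatorname{spec}\Hp=\frac14\tr W_0-\|Q\|_2^2=\frac14\tr K$.

(3) Formula \eqref{MSUthm} provides a ground state, so it implies \eqref{paircrit}. Conversely, assume \eqref{paircrit}. Since $T$ is injective, $\mathcal R\ker\cA\subset\sH\oplus0$. So the compression of $\sigma$ to $\ker\cA$ vanishes. By Theorem \ref{classical}, $\cA$ and $\cB$ are injective, and $O$ is unitary.

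Choose $wx=\mathcal R(Ox,x)/\sqrt2$. Then $\xi=\Sp$. For $x\in\dom(T)$, the identity $L^*Ox=\Sp x$ and \eqref{XY} give
\[
\cV(\Sp^{1/2}x,0)=\Lambda wx=\mathcal R(T^{-1/2}\Sp x,\,T^{1/2}x)/\sqrt2 .
\]
This is the formula for $X$ and $Y$.
\end{proof}

\begin{rem}
Under the hypotheses of \cite{MSU}, $G$ is of trace class and $\|G\|<1$. Proposition \ref{six} below then gives \eqref{paircrit}. So Theorem \ref{pairthm} contains the diagonalization and the energy formula of that paper. We do not claim that $\dom(\Hp)=\dom(\dG(T))$ in the present generality.
\end{rem}

\section{Examples}\label{sec:ex}
\subsection{The Single Pair Interaction Model}
Let $\Hp=\dG(T)+\frac\lambda2\PhiS(g)^2$ with $T$ injective, $g\in\sH$ and $\lambda\ne0$. A conjugation fixing $T$ and $g$ exists by \cite[Lemma 7.1]{MSU}. Condition \eqref{pos} holds if and only if $\lambda>0$, or $g\in\dom(T^{-1/2})$ and $1+\lambda\|T^{-1/2}g\|^2\ge0$.

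Let $\rho$ be the spectral measure of $T$ in the vector $g$, and put
\[
n(\omega)=\int\frac{d\rho(t)}{t^2+\omega^2},\qquad d(\omega)=1+\lambda\int\frac{t\,d\rho(t)}{t^2+\omega^2}.
\]
We have $\frac12\|u\|^2\|v\|^2\le\|u\otimes_{\rm s}v\|^2\le\|u\|^2\|v\|^2$, and $n/d=O(\omega^{-2})$ at infinity. So \eqref{paircrit} is equivalent to \eqref{rankone}.

\medskip\noindent\textbf{Infrared singular coupling.}
Let $\lambda>0$ and $d\rho=t^\alpha dt$ on $(0,1)$, with $|\alpha|<1$. As $\omega\to0$ we have $n\asymp\omega^{\alpha-1}$. The function $d$ is comparable to $1$, $\log(1/\omega)$ or $\omega^\alpha$ according as $\alpha>0$, $\alpha=0$ or $\alpha<0$. Hence $\Hp$ is diagonalizable if and only if $\alpha\ge0$. At $\alpha=0$ we have $g\notin\dom(T^{-1/2})$ and $\|G\|=1$, so \eqref{MSUcond} and \eqref{NNScond} both fail. This is the infrared behavior of a massless scalar field in two space dimensions.

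\medskip\noindent\textbf{Critical coupling.}
Let $\lambda=-\|T^{-1/2}g\|^{-2}$. Again $\|G\|=1$, and
\[
d(\omega)=|\lambda|\int\frac{\omega^2\,d\rho(t)}{t(t^2+\omega^2)} .
\]
If $d\rho=t^\alpha dt$ on $(0,1)$ with $0<\alpha<1$, then $n/d\asymp1/\omega$, and there is no ground state. If $d\rho=(\log t)^{-2}dt$ on $(0,\frac12)$, then for small $\omega$
\[
n(\omega)\le\frac{C}{\omega\log^2\omega},\qquad d(\omega)\ge\frac{|\lambda|}{2|\log\omega|}.
\]
So \eqref{rankone} holds, and \eqref{MSUthm} remains true at the critical coupling.

\medskip\noindent\textbf{Ultraviolet singular coupling.}
Let $T\ge1$ and $\lambda>0$. Let $g$ be a continuous functional on $\sD=\dom(T^{1/2})$, so that $\int t^{-1}d\rho<\infty$, and consider the normally ordered Hamiltonian. Since $h$ is comparable to $T$, Theorem \ref{stab} and Corollary \ref{gap} show that it is bounded from below if and only if
\[
\iint\frac{d\rho(s)\,d\rho(t)}{s+t}<\infty ,
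\]
and that it is then diagonalizable. This is strictly weaker than the condition $T^{-1/4}g\in\sH$ used in \cite{Ga}. An example is $d\rho=t^{-1/2}(\log t)^{-1}dt$ on $(2,\infty)$.

\subsection{The Range of Validity of First-Order Perturbation Theory}
Let $h\ge0$ be injective and self-adjoint. Let $k(f,g)=\ip{G\bar h^{1/2}\bar g}{h^{1/2}f}$ on $\dom(h^{1/2})$, with $G^*=\bar G$ and $\|G\|<1$. Then $\mathfrak a$ is comparable to $h\oplus\bar h$, so (A1) and (A2) hold and $S$ is injective. Put $Z_1=\cL_{h,\bar h}(G)$, in the notation of the Appendix. Up to a constant factor, $\|Z_1\|_2$ is the norm of the first-order correction $(h\otimes1+1\otimes h)^{-1}\bar k$ to the vacuum, and $\|Z_1\|_2\le\frac12\|G\|_2$.

\begin{prop}\label{six}
If $G\in\cS_6$, then $\cI<\infty$ if and only if $Z_1\in\cS_2$. Each of the two implications fails for some $h,k$ with $\cE<\infty$, $\|G\|<1$ and $G\in\bigcap_{p>6}\cS_p$.
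\end{prop}

\begin{proof}
Let $y$ and $g$ have compact spectral support in $(0,\infty)$ for $S$ and $\bar h$, respectively. On such vectors put
\[
X=X_0S^{-1/2},\quad Y=Y_0S^{-1/2},\quad\tilde X=h^{1/2}XS^{-1/2},\quad\tilde Y=\bar h^{1/2}YS^{-1/2}.
\]
The operators $\tilde X,\tilde Y$ are bounded, since
\[
(1-\|G\|)\big(\|\tilde Xy\|^2+\|\tilde Yy\|^2\big)\le\|\Lambda\sigma\Lambda S^{-1}y\|^2=\|y\|^2 .
\]
The identity $\cA\sigma(Xy,Yy)=(XSy,YSy)$ says that, for $f\in\dom(h^{1/2})$,
\begin{align}
\ip f{XSy}&=\ip{h^{1/2}f}{(\tilde X-G\tilde Y)S^{1/2}y},\label{e1}\\
\ip g{YSy}&=\ip{\bar h^{1/2}g}{(G^*\tilde X-\tilde Y)S^{1/2}y}.\label{e2}
\end{align}
By \eqref{e2} and Lemma \ref{sylv}, $Y=\cL_{\bar h,S}(G^*\tilde X)$. So $Y$ is bounded, and so is $X$ by \eqref{ccr}. The same lemma shows that $\tilde Y$ and $\tilde Z=h^{1/2}Z_1\bar h^{-1/2}$ belong to $\cS_6$.

Testing the equation for $Z_1$ against $Xy\in\dom(h^{1/2})$ gives
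\[
\ip{Z_1\bar hg}{Xy}=\ip{(G-\tilde Z)\bar h^{1/2}g}{\tilde XS^{1/2}y}.
\]
Add \eqref{e1} with $f=Z_1g$. By Lemma \ref{sylv} we get $Z_1^*X=\cL_{\bar h,S}(G^*\tilde X-\tilde Z^*G\tilde Y)$. Hence
\[
Y-Z_1^*X=\cL_{\bar h,S}(\tilde Z^*G\tilde Y)\in\cS_2 .
\]
If $Z_1\in\cS_2$, then $Y\in\cS_2$. If $Y\in\cS_2$, then $X$ is invertible by Theorem \ref{classical}, so $Z_1\in\cS_2$. This proves the first assertion.

For the second, take $h=\kappa\operatorname{diag}(h_1,h_2,h_3)=\kappa\operatorname{diag}(\delta^2,\delta,1)$ on $\mathbb C^3$, with $0<\delta<1$. Let $\gamma>0$ be small and $0\le z\le\gamma$. Let $Z$ be the real symmetric matrix with diagonal $(z,0,0)$ and $Z_{ij}=\gamma(h_j/h_i)^{1/2}$ for $i>j$. Put $B=h^{1/2}Zh^{-1/2}$, so that $\|B\|=O(\gamma)$. Let $M=1+O(\gamma^2)$ be the symmetric solution of $M+B^tMB=1$. The symbol
\[
q(f)=\|M^{1/2}h^{1/2}(f+Z\bar f)\|^2
\]
has Hermitian part $h$, and its $G$ is $MB+B^tM=O(\gamma)$. By Lemma \ref{factor}, the ground state is $\exp(-\frac12\sum Z_{ij}a_i^*a_j^*)\Omega$. Its mean particle number, which equals $\|Y_0S^{-1/2}\|_2^2$ by Theorem \ref{main}, is $\tr Z^2(1-Z^2)^{-1}\asymp\|Z\|_2^2$.

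As $\delta\to0$, the off-diagonal entries of $Z$ and $Z_1$ tend to zero, and
\[
B\to\begin{pmatrix}z&0&0\\\gamma&0&0\\\gamma&\gamma&0\end{pmatrix}.
\]
In the limit $M_{13}=M_{23}=0$, $M_{33}=1$ and $M_{12}=-\gamma^2$. So $G_{22}=G_{33}=0$ and $G_{11}=2(zM_{11}-\gamma^3)$. Since $(Z_1)_{jj}=G_{jj}/2$,
\[
\|Z\|_2\to z,\qquad\|Z_1\|_2\to|zM_{11}-\gamma^3| .
\]
These limits are $0$ and $\gamma^3$ for $z=0$. They are $\gamma^3$ and $O(\gamma^5)$ for $z=\gamma^3$.

Now take a direct sum of such blocks, with $\kappa_n=2^{-n}$ and $\gamma_n=cn^{-1/6}$ for a small $c>0$. Choose $\delta_n$ so that both limits are attained up to $2^{-n}$. Then $\|G\|<1$ and $G\in\cS_p$ for all $p>6$. Also $\cE\le\frac12\tr h<\infty$ by \eqref{Esup}. Condition (iii) of Theorem \ref{classical} holds if and only if the sum of $\|Z\|_2^2$ over the blocks is finite. Since $\sum\gamma_n^6=\infty$ and $\sum\gamma_n^{10}<\infty$, the choices $z_n=0$ and $z_n=\gamma_n^3$ give the two counterexamples.
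\end{proof}

\appendix
\section{Two Lemmas on Operators}
The first lemma is a variant of Schur's triangularization argument for operators with real spectrum.

\begin{lem}\label{real}
Let $\alpha:\sK\to\sH$ and $\gamma:\sH\to\sK$ be bounded operators between separable real Hilbert spaces. Suppose that $\gamma\alpha$ is self-adjoint, and let $m=\alpha\gamma$. Then $2\|m\|_2^2\le\|m+m^*\|_2^2$.
\end{lem}

\begin{proof}
We may assume $m+m^*\in\cS_2$. Suppose that $\gamma\alpha$ is not compact. Then $(\gamma\alpha-t)y_n\to0$ for some real $t\ne0$ and an orthonormal sequence $y_n$. The vectors $x_n=\alpha y_n$ tend weakly to zero, satisfy $\liminf\|x_n\|>0$, and $(m-t)x_n\to0$. Hence $\ip{x_n}{(m+m^*)x_n}=2t\|x_n\|^2+o(1)$. This contradicts the compactness of $m+m^*$.

So $\gamma\alpha$ has an orthonormal eigenbasis $\{y_n\}$, and each $\alpha y_n$ is zero or an eigenvector of $m$. The Gram--Schmidt process gives an orthonormal basis of $\overline{\ran\alpha}$ in which $m$ is triangular. Complete it to a basis of $\sH$. The added rows of the matrix of $m$ vanish, because $\ran m\subset\ran\alpha$. Thus $m_{ij}m_{ji}=0$ for $i\ne j$, and $\sum(m_{ij}+m_{ji})^2\ge2\sum m_{ij}^2$.
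\end{proof}

For injective non-negative self-adjoint operators $R_1,R_2$ and a bounded operator $K$, define the weak integral
\[
\cL(K)=\cL_{R_1,R_2}(K)=\int_0^\infty R_1^{1/2}e^{-uR_1}Ke^{-uR_2}R_2^{1/2}\,du .
\]
Call a vector \emph{regular} for $R_j$ if its spectral support is a compact subset of $(0,\infty)$.

\begin{lem}\label{sylv}
\begin{itemize}
\item[(1)] $\|\cL(K)\|\le\frac12\|K\|$ and $\|\cL(K)\|_2\le\frac12\|K\|_2$.
\item[(2)] $L=\cL(K)$ satisfies $R_1L+LR_2=R_1^{1/2}KR_2^{1/2}$ between regular vectors. It is the only solution that is bounded on the spectral subspaces of $R_2$ for compact subsets of $(0,\infty)$.
\item[(3)] If $R_1=R_2$ and $K=K^*\in\cS_1$, then $\cL(K)\in\cS_1$ and $\tr\cL(K)=\frac12\tr K$.
\item[(4)] If $K\in\cS_6$, then $R_1^{1/2}\cL(K)R_2^{-1/2}$ extends from regular vectors to an operator in $\cS_6$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\int_0^\infty\|R_j^{1/2}e^{-uR_j}x\|^2du=\frac12\|x\|^2$. The Cauchy--Schwarz inequality gives the first bound in (1), and expanding $K$ in rank-one projections gives (3). The map $\cL$ is the double operator integral with symbol $\sqrt{st}/(s+t)\le\frac12$, which gives the second bound in (1). For (2), differentiate $e^{-uR_1}Le^{-uR_2}$ between regular vectors and integrate over $u>0$.

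The operator in (4) is the double operator integral with symbol
\[
\frac s{s+t}=\int_0^\infty1_{\{s>ct\}}\,\frac{dc}{(1+c)^2}.
\]
We use the theorem of Macaev and Gohberg--Krein on triangular truncation \cite{GK,BS}. It states that, for any two self-adjoint operators and $1<p<\infty$, the double operator integral with symbol $1_{\{s>t\}}$ is bounded on $\cS_p$ by a constant depending only on $p$. Apply it to $R_1$ and $cR_2$ with $p=6$, and integrate over $c$.
\end{proof}

\end{document}
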